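\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\vbeta}{\vec{\beta}}
\newcommand{\one}{\mathbf{1}}

\title{Epidemic Population Games Under Nash Stationarity Alone,\\ With Optimal Anytime Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an epidemic population game, a planner offers rewards to agents whose strategic choices set the transmission rate of an SIRS model. Martins, Cert\'orio and La showed how to reach the best endemic equilibrium that a long-term budget allows, provided the agents' revision protocol is Nash stationary and $\delta$-passive. We show that Nash stationarity alone suffices. A single payoff mechanism with nonnegative rewards works for all Nash stationary protocols whenever every strategy is initially in use. A variant works from all initial states for protocols that are also $\delta$-passive or positively correlated. With four or more strategies, some such extra condition is necessary. We also determine the smallest infection peak that can be guaranteed across protocols. It is the larger of the target prevalence and the peak that would occur if nobody revised. Our mechanisms come arbitrarily close to this value, which in general cannot be attained. They have no overshoot at all when the target is strictly the larger of the two, and they respect the budget at every instant when the initial strategy profile is strictly affordable.
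\end{abstract}

\section{Introduction}

We revisit the design problem of Martins, Cert\'orio and La~\cite{MCL}, in which incentives steer a population of boundedly rational agents, and through them an epidemic, to a prescribed equilibrium. We answer two questions. {\bf (i)} How much must the planner assume about the way agents revise their strategies? Away from the boundary of the simplex, it is enough that the population is at rest exactly when it plays a best response. {\bf (ii)} How low an infection peak can the planner guarantee without knowing the revision protocol? We find the exact value and construct mechanisms that approach it.

Throughout, $\|\cdot\|$ is the Euclidean norm, $\one$ is the vector of ones, $e_i$ is the $i$-th coordinate vector and $[v]_+:=\max\{v,0\}$. A prime denotes transposition, and inequalities between vectors are entrywise.

\subsection{Evolutionary Dynamics Model (EDM)}

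There are $n\geq2$ strategies, with intrinsic costs $c\in\R^n$. If the planner offers the rewards $r(t)\in\R^n$, the payoff vector is $p(t):=r(t)-c$. The proportions of agents using each strategy form the population state $x(t)$, which lies in
\[
\X:=\{x\in[0,1]^n \mid \one'x=1\}.
\]
We write $\X^\circ$ for the set of states whose entries are all positive. A \emph{protocol} is a Lipschitz continuous map $\cT:\X\times\R^n\to[0,\bar\cT]^{n\times n}$, where $\cT_{ij}$ is the rate of switching from $i$ to $j$. As in~\cite{Sandholm}, it generates the dynamics
\begin{equation}\tag{EDM}
\dot x=\cV(x,p),\qquad \cV_i(x,p):=\sum_{j=1}^n\big(x_j\cT_{ji}(x,p)-x_i\cT_{ij}(x,p)\big).
\end{equation}
Since $\one'\cV=0$ and $\cV_i\geq-n\bar\cT x_i$, both $\X$ and $\X^\circ$ are forward invariant. The planner knows neither $\cT$, nor $\bar\cT$, nor the Lipschitz constant.

\begin{definition}
Let $\sM(p):=\arg\max_{x\in\X}p'x$. A protocol is \emph{Nash stationary}, respectively \emph{positively correlated}, if for all $x$ and $p$
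\begin{align}
\cV(x,p)=0\ &\Longleftrightarrow\ x\in\sM(p),\tag{NS}\\
\cV(x,p)\neq0\ &\Longrightarrow\ p'\cV(x,p)>0.\tag{PC}
\end{align}
It is \emph{$\delta$-passive} if there is a differentiable $\cS:\X\times\R^n\to\R_{\geq0}$, vanishing exactly where $\cV$ does, such that
\begin{equation}\tag{DP}
\frac{\partial\cS}{\partial x}\cV+\frac{\partial\cS}{\partial p}u\leq u'\cV\quad\text{on $\X\times\R^n$, for all }u\in\R^n.
\end{equation}
\end{definition}

Condition (DP) goes back to~\cite{FS}. It is implied by \cite[Assumption~2]{MCL}, which also asks for a dissipation term with a monotonicity property. Smith's protocols $\cT_{ij}=\min\{\nu[p_j-p_i]_+,\bar\cT\}$, with $\nu,\bar\cT>0$, satisfy (NS), (PC) and that assumption \cite{Sandholm,MCL}.

\subsection{Epidemic Population Game (EPG)}

A given vector $\vbeta\in\R^n_{>0}$, with extreme entries $\beta_{\min}$ and $\beta_{\max}$, determines the transmission rate $\cB:=\vbeta'x$. The infectious and recovered fractions $y:=(I,R)$, and the state $q$ of the payoff mechanism, obey
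\begin{align}
\dot I&=\big(\cB(1-I-R)-\sigma\big)I,&\dot R&=\gamma I-\omega R,\tag{EPGa}\\
\dot q&=G(y,x,q),&r&=H(y,x,q).\tag{EPGb}
\end{align}
Here $\omega>0$ and $0<\gamma\leq\sigma$, the difference $\sigma-\gamma$ being the birth rate. The set $\Y:=\{(I,R)\mid I>0,\ R\geq0,\ I+R\leq1\}$ is forward invariant. A \emph{mechanism} is a pair of locally Lipschitz maps $G$ and $H$.

For a constant rate $\cB\equiv b$, the solutions of (EPGa) in $\Y$ converge (see Lemma~\ref{lem:sirs}) to
\[
\hat y(b)=\big(\hat I(b),\hat R(b)\big):=[1-\sigma/b]_+\,(\eta,1-\eta),\qquad\eta:=\frac{\omega}{\omega+\gamma}.
\]

\subsection{Problem formulation and paper structure}

Let $\tc:=c-(\min_ic_i)\one$. Given a budget $c^*\geq0$, fix any
\[
x^*\in\arg\min\{\vbeta'x\mid x\in\X,\ \tc'x\leq c^*\},
\]
and set $\beta^*:=\vbeta'x^*$ and $y^*=(I^*,R^*):=\hat y(\beta^*)$. We impose no ordering or convexity on $c$ and $\vbeta$. We allow $\beta^*\leq\sigma$, in which case the target is disease-free.

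\begin{definition}{\bf (Frozen peak)}
For an initial state $(y^o,x^o)\in\Y\times\X$, let $\beta^o:=\vbeta'x^o$. The \emph{frozen peak} $\Pi^o$ is $\sup_{t\geq0}I(t)$ along the solution of (EPGa) with $y(0)=y^o$ and $\cB\equiv\beta^o$.
\end{definition}

\noindent{\bf Main Problem:} Given $(y^o,x^o)$ and $\epsilon>0$, find a mechanism, independent of the protocol, whose solutions from all initial conditions satisfy
\begin{gather}
\lim_{t\to\infty}(y,x)(t)=(y^*,x^*),\tag{P1}\\
r(t)\geq0\ \text{ for }t\geq0,\qquad\lim_{t\to\infty}r(t)=\tc.\tag{P2}
\end{gather}
In addition, the solution from $(y^o,x^o)$, with a prescribed $q(0)$, should satisfy
\begin{align}
I(t)&\leq\max\{I^*,\ \Pi^o+\epsilon\},&&t\geq0,\tag{P3}\\
r(t)'x(t)&\leq\max\{c^*,\ \tc'x^o+\epsilon\},&&t\geq0.\tag{P4}
\end{align}

Conditions (P1) and (P2) give $\lim r'x=\tc'x^*\leq c^*$, so they imply the two requirements of~\cite{MCL}. For small $\epsilon$, (P3) becomes $I(t)\leq I^*$ if $\Pi^o<I^*$, and (P4) becomes $r(t)'x(t)\leq c^*$ if $\tc'x^o<c^*$.

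\medskip
\noindent{\bf Paper structure:} Related work is reviewed in \S\ref{sec:prior}. The mechanism and our main result, Theorem~\ref{thm:main}, are in \S\ref{sec:solution}. The anytime bounds and their optimality are the subject of \S\ref{sec:bounds}, and \S\ref{sec:concl} concludes. The appendices contain the convergence proofs and two counterexamples.

\section{Motivation and comparison to prior work}\label{sec:prior}

Theorem~1 of~\cite{MCL} establishes (P1) under (NS), a strengthened form of (DP), a convexity condition on the costs, and $\beta_{\min}>\sigma$. The long-term budget is guaranteed for all but finitely many values of $c^*$. A Lyapunov function bounds the peak, but for two strategies and a start at another endemic equilibrium, the bound stays a fixed distance above $I^*$ however the mechanism is tuned \cite[Proposition~1]{MCL}. The method was later adapted to disease mortality~\cite{CML}, to two populations~\cite{CLM} and to perturbed best response protocols~\cite{PCML}. The last are not Nash stationary, and we do not treat them.

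The closest later result is due to Cert\'orio, Martins, La and Arcak \cite[Theorem~1]{CMLA}. It allows any target $x^*$ and a broad class of coupled systems, and it bounds the rewards. It assumes (NS), $\delta$-passivity and (PC) together, and its transient bounds again come from Lyapunov sublevel sets. Counterclockwise dissipativity \cite{MCH,JM} gives convergence to Nash equilibria without $\delta$-passivity, but it requires (PC). Steering has also been studied for particular learning rules, such as the replicator~\cite{ZYCR} and follow-the-regularized-leader~\cite{ZDD} dynamics.

Both (PC) and (DP) tell the planner something about the direction in which a reward moves the population. Condition (NS) only says when the population moves. Our main observation is that (NS) nevertheless makes every direction available at interior states, for topological reasons (Lemma~\ref{lem:resp}). This lets us drop both (PC) and (DP) on $\X^\circ$, and keep only one of them on $\X$. The bounds (P3)--(P4) and the optimality of (P3) are, as far as we know, new even for Smith's protocols.

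Several ingredients are borrowed. Degree theory has been applied to dynamics that vanish exactly at Nash equilibria in~\cite{DG}. Searching along a dense curve of controls comes from universal adaptive control \cite{Nussbaum,Martensson,Ilchmann}, and confining an error to a shrinking tube comes from funnel control~\cite{IRS}. Advancing a set point only while a safety margin is positive is the principle of reference governors~\cite{GN}. Like~\cite{MCL}, we use the SIRS Lyapunov function of~\cite{ORegan}.

\section{A Solution to Main Problem}\label{sec:solution}

\subsection{Cases A and B}

\begin{definition}
We consider two settings, each with its own set $\D$ of population states.

\noindent{\bf Case A:} $\D:=\X^\circ$, and the protocol satisfies (NS).

\noindent{\bf Case B:} $\D:=\X$, the protocol satisfies (NS), and at least one of (DP), (PC) and $n=2$ holds.
\end{definition}

Case B includes every protocol allowed in \cite{MCL} or \cite{CMLA}.

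\subsection{Nash stationarity and responsiveness}

The reward $r=\tc$ yields the payoff $p^*:=\tc-c$, whose entries are equal. The following property is all that our mechanism needs from the protocol.

\begin{definition}
A protocol is \emph{responsive} on $\D$ if, for every $x\in\D$, we have $\cV(x,p^*)=0$ and the following holds. For every $\rho>0$ and every $d\in\R^n$ with $x\notin\sM(d)$, there is $u\in[0,1]^n$ such that
\[
d'\cV(x,p^*+\rho u)>0.
\]
\end{definition}

\begin{lemma}\label{lem:resp}
In both Case A and Case B, the protocol is responsive on $\D$.
\end{lemma}

\noindent{\bf Proof:} Since $\sM(p^*)=\X$, (NS) gives $\cV(\cdot,p^*)=0$. Fix $x$, $\rho$ and $d$ as in the definition. Then $d$ is not a multiple of $\one$. Adding a multiple of $\one$ to $d$, or scaling it by a positive number, changes neither $\sM(d)$ nor the sign of $d'\cV$.

\underline{Case A.} Let $\mathbb{T}:=\{v\in\R^n\mid\one'v=0\}$ and let $\Sigma$ be its unit sphere. We may assume that $d\in\mathbb{T}\setminus\{0\}$. Every $v\in\Sigma$ has a positive entry, so $\ell(v):=(\max_iv_i/x_i)^{-1}$ is positive and continuous on $\Sigma$. The point $x-\ell(v)v$ is where the ray from $x$ in the direction $-v$ leaves $\X$. Define
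\[
F_\tau(v):=\cV\Big(x-\tau\ell(v)v,\ p^*+\rho\,\tfrac{\one+v}{2}\Big),\qquad\tau\in[0,1],\ v\in\Sigma.
\]
The best responses to this payoff are the elements of $\sM(v)$. Because $x\in\X^\circ$,
\[
v'\big(x-\tau\ell(v)v\big)\leq v'x<\max_iv_i.
\]
By (NS), $F$ is therefore a homotopy of maps from $\Sigma$ to $\mathbb{T}\setminus\{0\}$.

If $i$ maximizes $v_i/x_i$, then $v_i>0$ and the $i$-th entry of $x-\ell(v)v$ is zero. Hence the $i$-th entry of $F_1(v)$ is nonnegative, and the segment from $F_1(v)$ to $v$ avoids $0$. It follows that $F_0$ is homotopic, in $\mathbb{T}\setminus\{0\}$, to the inclusion of $\Sigma$.

Suppose that $d'F_0(v)\leq0$ for all $v$. Then the segment from $F_0(v)$ to $-d$ also avoids $0$, so the inclusion is homotopic to a constant. Normalizing this homotopy contracts the sphere $\Sigma$, which is impossible. Thus $d'F_0(v)>0$ for some $v$, and we take $u=(\one+v)/2$.

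\underline{Case B.} We may assume that $d\in[0,1]^n$. By (NS), $\cV(x,p^*+\rho d)\neq0$. Under (PC), $u=d$ works.

Under (DP), the inequality is affine in $u$ and holds for all $u$, which forces $\partial\cS/\partial p=\cV'$. Also $\cS(x,p^*)=0<\cS(x,p^*+\rho d)$. The mean value theorem gives $\tau\in(0,1)$ with $d'\cV(x,p^*+\rho\tau d)>0$, and $u=\tau d$ works.

Finally, (NS) implies (PC) when $n=2$. If $p_1>p_2$, then $\cV_1(\cdot,p)$ has no zero for $x_1\in[0,1)$ and is nonnegative at $x_1=0$, so it is positive on that interval. The case $p_2>p_1$ is symmetric. $\square$

\subsection{A choice of $G$ and $H$}

The design parameters are $x^o\in\D$ and a tube width $\upsilon>0$. The population will follow a reference that moves along the segment
\[
z(s):=x^*+s(x^o-x^*),\qquad b(s):=\vbeta'z(s),\qquad0\leq s\leq1.
\]
The state of the mechanism is $q=(\lambda,k,w)\in\R^3$. Its first entry determines the position $s$ of the reference and the radius $\rho$ of a tube around it:
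\[
s:=\frac1{1+\lambda^2},\qquad\rho:=\upsilon s.
\]
With $z=z(s)$, which lies in $\D$, the normalized tracking error is
\[
\Phi(x,\lambda):=\frac1{\rho^2}\sum_{i=1}^n\frac{(x_i-z_i)^2}{x_i}\quad\text{(Case A)},\qquad
\Phi(x,\lambda):=\frac{\|x-z\|^2}{\rho^2}\quad\text{(Case B)}.
\]
In both cases $\Phi$ is smooth on $\D\times\R$, is convex in $x$, vanishes at $x=z$, and satisfies
\begin{equation}\label{eq:coercive}
\|x-z\|^2\leq\rho^2\Phi.
\end{equation}

Lemma~\ref{lem:resp} does not say which reward reduces $\Phi$. The mechanism looks for one along the Lipschitz curve $P:\R\to[0,1]^n$ given by
\[
P_i(\theta):=[\sin\pi\theta]_+\,\sin^2(\pi\alpha_i\theta),\qquad\alpha_i:=2^{i/(n+1)}.
\]
This curve has two properties.
\begin{itemize}
\item[(C1)] $P=0$ on the \emph{idle intervals} $[2j-1,2j]$, $j\in\mathbb{Z}$.
\item[(C2)] For every $\Delta>0$ there is $\ell>0$ such that, for every $u\in[0,1]^n$, every open interval of length $\ell$ contains a point $\theta$ with $\|P(\theta)-u\|\leq\Delta$.
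\end{itemize}
To verify (C2), note that $1,\alpha_1,\dots,\alpha_n$ are rationally independent, because $X^{n+1}-2$ is irreducible over $\mathbb{Q}$. By Kronecker's theorem, the points $(2j+\frac12)\alpha$, $j\geq0$, are dense in $\R^n/\mathbb{Z}^n$. So some finite block of consecutive points is dense to any prescribed accuracy, and every other block of the same length is a translate of it. Since $\sin\pi\theta=1$ at $\theta=2j+\frac12$, (C2) follows.

Now set
\[
a:=1+|k|,\qquad K:=1+k^2,\qquad\theta:=w+K\Phi(x,\lambda).
\]
The mechanism is
\begin{subequations}\label{eq:mech}
\begin{align}
\dot\lambda&=\Big[1-\Phi-\rho^{-2}\big\|y-\hat y(b(s))\big\|^2\Big]_+,\label{eq:lam}\\
\dot k&=a\,[\theta-k]_+,\label{eq:k}\\
\dot w&=a-2k\Phi\,\dot k-K\,\frac{\partial\Phi}{\partial\lambda}\,\dot\lambda,\label{eq:w}\\
r&=\tc+\rho P(\theta).\label{eq:r}
\end{align}
\end{subequations}
In \eqref{eq:w}, $\dot\lambda$ and $\dot k$ stand for the right-hand sides of \eqref{eq:lam} and \eqref{eq:k}. Thus \eqref{eq:mech} defines locally Lipschitz maps $G$ and $H$ on $\Y\times\D\times\R^3$, and they do not involve the protocol. Equation \eqref{eq:w} is chosen so that, in closed loop,
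\begin{equation}\label{eq:theta}
\dot\theta=a+K\psi,\qquad\psi:=\frac{\partial\Phi}{\partial x}\,\cV\big(x,p^*+\rho P(\theta)\big).
\end{equation}
So the search passes quickly over rewards that increase $\Phi$ and is held back at rewards that decrease it. If it keeps advancing, \eqref{eq:k} makes it faster and more sensitive. By \eqref{eq:lam}, the reference moves only when both the population and the epidemic have caught up with it.

\subsection{Main result}

\begin{theorem}\label{thm:main}{\bf (Main result)}
Consider Case A or Case B, and let $(y^o,x^o)\in\Y\times\D$.
\begin{itemize}
\item[(a)] For every $\upsilon>0$, every protocol of that case and every initial condition in $\Y\times\D\times\R^3$, the closed loop formed by (EDM), (EPGa) and \eqref{eq:mech} has a unique solution on $[0,\infty)$. This solution satisfies (P1) and (P2).
\item[(b)] For every $\epsilon>0$ there is $\upsilon_0>0$, independent of the protocol, such that for $\upsilon\leq\upsilon_0$ the solution with $(y,x,q)(0)=(y^o,x^o,0)$ also satisfies (P3) and (P4).
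\end{itemize}
\end{theorem}

\begin{remark}{\bf (Imitative protocols)}
The proof uses the hypotheses on the protocol only through Lemma~\ref{lem:resp}. The mechanism of Case A therefore works for every protocol that is responsive on $\X^\circ$. An example that violates (NS) is the saturated replicator protocol $\cT_{ij}=x_j\min\{[p_j-p_i]_+,\bar\cT\}$. It is responsive because $p'\cV>0$ on $\X^\circ$ unless $p$ is a multiple of $\one$, in which case $\cV=0$.
\end{remark}

\subsection{Proving Theorem~\ref{thm:main}: outline and technical issues}

The proof is in Appendix~\ref{app:main}. It has to deal with three difficulties. {\bf (i)} The search tries harmful rewards, possibly infinitely often, on agents who may react arbitrarily fast. The idle intervals give a bound on the total harm that does not depend on the protocol. {\bf (ii)} Useful rewards may be rare and weak. We show that the gain $K$ eventually suffices to exploit them. {\bf (iii)} The target $x^*$ typically lies on the boundary of $\X$, where (NS) alone does not give responsiveness. In Case A, the weights $1/x_i$ in $\Phi$ keep $x$ away from the boundary as long as $s$ stays away from $0$.

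The boundary is a real obstruction, as the next proposition shows. It is proved in Appendix~\ref{app:examples}.

\begin{proposition}\label{prop:boundary}
Let $n\geq4$ and $0<\varrho<1/3$. There is a protocol satisfying (NS) for which the circle
\[
\mathbb{O}:=\big\{x\in\X\ \big|\ x_4=\dots=x_n=0,\ \|x-\tfrac13(e_1+e_2+e_3)\|=\varrho\big\}
\]
is invariant under every continuous reward signal. If $\varrho$ is chosen so that $x^*\notin\mathbb{O}$, no mechanism achieves (P1) from $x(0)\in\mathbb{O}$.
\end{proposition}

\begin{remark}{\bf (Three strategies)}
For $n=3$ and (NS), piecewise constant rewards bring any state into $\X^\circ$ in finite time. A vertex is left at once under a payoff to which it is not a best response. On an open edge, apply a constant payoff whose only best response is the opposite vertex. Positive entries of $x$ stay positive. A solution that remained on the edge would be monotone and would converge to a rest point on the closed edge, contrary to (NS). A planner who then switches to the mechanism of Case A obtains (P1). So (NS) alone permits steering from every initial state exactly when $n\leq3$. We do not claim (P3)--(P4) for this two-stage policy.
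\end{remark}

\subsection{On keeping $q(t)$ bounded}

In Theorem~\ref{thm:main} the rewards converge but $q$ does not: $\lambda\to\infty$, and we prove no bound on the search speed $a$. Under (PC) the search can be omitted. This covers the protocols of~\cite{CMLA} and, as noted in~\cite{JM}, all noise-free protocols known to be $\delta$-passive. Take a scalar $q$, let $s:=\min\{1,|q|\}$ and $z=z(s)$, and use
\begin{subequations}\label{eq:simple}
\begin{align}
\dot q&=-\operatorname{sgn}(q)\,\big[\upsilon s-\|x-z\|-\|y-\hat y(b(s))\|\big]_+,\\
r&=\tc+z-x+\|x-z\|\one.
\end{align}
\end{subequations}
The bracket vanishes at $q=0$, so $G$ and $H$ are globally Lipschitz. The reward is the potential game of \cite[Remark~1]{MCL}, centered at a moving reference and shifted to be nonnegative.

\begin{theorem}\label{thm:simple}
Let $(y^o,x^o)\in\Y\times\X$ and $\upsilon>0$, and assume (NS) and (PC). Under \eqref{eq:simple}, the point $(y^*,x^*,0)$ is Lyapunov stable and attracts every solution in $\Y\times\X\times\R$, and (P2) holds. For every $\epsilon>0$ there is $\upsilon_0>0$, independent of the protocol, such that for $\upsilon\leq\upsilon_0$ the solution from $(y^o,x^o,1)$ satisfies (P3) and (P4).
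\end{theorem}

The proof is in Appendix~\ref{app:simple}.

\section{Using the reference to obtain anytime bounds}\label{sec:bounds}

\subsection{Bounds: the SIRS model with a nearly constant rate}

The constant in part (b) below is uniform across the threshold $b=\sigma$. This is what allows disease-free targets and initial rates below $\sigma$.

\begin{lemma}\label{lem:sirs}
Let $y$ solve (EPGa) in $\Y$ for a continuous $\cB$ with values in $[\beta_{\min},\beta_{\max}]$, and let $b$ lie in that interval.
\begin{itemize}
\item[(a)] If $\cB(t)\to b$, then $y(t)\to\hat y(b)$.
\item[(b)] There is $C\geq1$, depending only on $\sigma,\gamma,\omega,\beta_{\min},\beta_{\max}$, such that for all $h>0$ and $T\geq0$ the following holds. If $\|y(0)-\hat y(b)\|\leq h$ and $|\cB-b|\leq h$ on $[0,T]$, then $\|y-\hat y(b)\|\leq Ch$ on $[0,T]$.
\item[(c)] Given $(y^o,x^o)$ and $\epsilon>0$, there is $h^o>0$ such that for all $T\geq0$ the following holds. If $y(0)=y^o$ and $|\cB-\beta^o|\leq h^o$ on $[0,T]$, then $I\leq\Pi^o+\epsilon$ on $[0,T]$.
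\end{itemize}
\end{lemma}

\noindent{\bf Proof:} Write $\hat I=\hat I(b)$ and $\tilde y=(\tilde I,\tilde R):=y-\hat y(b)$. For every $b$,
\begin{equation}\label{eq:basic}
\dot I\leq\cB I\,(1-\sigma/\cB-I),\qquad\dot{\tilde R}=\gamma\tilde I-\omega\tilde R.
\end{equation}
For $b>\sigma$, let $U:=\tilde I-\hat I\ln(I/\hat I)+\frac{b}{2\gamma}\tilde R^2$. With $\mu:=\min\{1,\beta_{\min},\beta_{\min}\omega/\gamma\}$, we have
\begin{equation}\label{eq:Udot}
\dot U=-b\tilde I^2-\frac{b\omega}{\gamma}\tilde R^2+(\cB-b)(1-I-R)\tilde I\ \leq\ -\mu\|\tilde y\|^2+|\cB-b|\,\|\tilde y\|.
\end{equation}

(a) If $b\leq\sigma$, then \eqref{eq:basic} gives $I\to0$ and then $R\to0$. Let $b>\sigma$ and $\zeta>0$. On $\{U\geq\zeta\}$ the norm $\|\tilde y\|$ has a positive lower bound. By \eqref{eq:Udot}, for large $t$ the derivative $\dot U$ is below a negative constant on that set. Hence $U\to0$, and so $\tilde y\to0$.

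(b) Put $h_1:=h/\mu\geq h$, $A:=\max\{1,\beta_{\max}/(2\gamma)\}$ and $M:=\sqrt{3A}$. Suppose first that $\hat I>2Mh_1$. Since $\tilde I-\hat I\ln(I/\hat I)=\int_0^{\tilde I}v(\hat I+v)^{-1}dv$ and $\hat I\leq1$,
\begin{equation}\label{eq:sandwich}
\tfrac13\tilde I^2\leq\hat IU\leq A\|\tilde y\|^2\qquad\text{whenever }|\tilde I|\leq\hat I/2.
\end{equation}
Thus $\hat IU\leq Ah_1^2$ whenever $\|\tilde y\|\leq h_1$, and in particular at $t=0$. When $\|\tilde y\|\geq h_1$, \eqref{eq:Udot} gives $\dot U\leq0$. Therefore $\hat IU\leq Ah_1^2$ on $[0,T]$. By \eqref{eq:sandwich} and continuity, $|\tilde I|\leq Mh_1<\hat I/2$ on $[0,T]$.

Suppose instead that $\hat I\leq2Mh_1$. Then \eqref{eq:basic} gives, on $[0,T]$,
\[
0<I\leq\max\Big\{I(0),\ \max_{[0,T]}(1-\sigma/\cB)\Big\}\leq\max\big\{\hat I+h,\ \hat I/\eta+\sigma h/\beta_{\min}^2\big\}.
\]
In both cases $|\tilde I|$ is at most a constant times $h$. The second equation in \eqref{eq:basic} gives $|\tilde R|\leq\max\{h,(\gamma/\omega)\max_{[0,T]}|\tilde I|\}$, which completes (b).

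(c) Let $y^f$ be the solution from $y^o$ with $\cB\equiv\beta^o$. By (a), $\hat I(\beta^o)\leq\Pi^o$, and $\|y^f(T_0)-\hat y(\beta^o)\|\leq\epsilon/(2C)$ for some $T_0$. By Gronwall's inequality, there is $h^o\leq\epsilon/C$ for which the hypothesis implies $\|y-y^f\|\leq\epsilon/(2C)$ on $[0,\min\{T,T_0\}]$. After time $T_0$, apply (b) with $h=\epsilon/C$. $\square$

\subsection{Bounds: trajectories that follow the reference}

\begin{lemma}\label{lem:tube}
Given $(y^o,x^o)$ and $\epsilon>0$, there is $\upsilon_0>0$ with the following property. Let $\upsilon\leq\upsilon_0$, let $x:[0,\infty)\to\X$ be continuous, and let $y$ solve (EPGa) from $y^o$. Suppose that $r$ and a continuously differentiable $s:[0,\infty)\to(0,1]$ with $s(0)=1$ satisfy, at all times,
\begin{itemize}
\item[(i)] $\|x-z(s)\|\leq5\upsilon s$ and $r\leq\tc+2\upsilon s\one$;
\item[(ii)] $\dot s=0$ whenever $\|y-\hat y(b(s))\|>\upsilon s$.
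\end{itemize}
Then (P3) and (P4) hold.
\end{lemma}

\noindent{\bf Proof:} By (i) and $\tc'x^*\leq c^*$,
\[
r'x\leq(1-s)c^*+s\big(\tc'x^o+(5\|\tc\|+2)\upsilon\big).
\]
This gives (P4) if $(5\|\tc\|+2)\upsilon\leq\epsilon$.

Let $L:=\max\{1,5\|\vbeta\|\}$, so that $|\cB-b(s)|\leq L\upsilon s$, and fix $t\geq0$. If $\|y-\hat y(b(s))\|>\upsilon s$ throughout $[0,t]$, then $s=1$ there. Lemma~\ref{lem:sirs}(c) then gives $I(t)\leq\Pi^o+\epsilon$, provided $L\upsilon\leq h^o$.

Otherwise, let $t_0$ be the last time in $[0,t]$ at which $\|y-\hat y(b(s))\|\leq\upsilon s$. By (ii), $s$ is constant on $[t_0,t]$. Lemma~\ref{lem:sirs}(b), applied on this interval, gives
\[
I(t)\leq\hat I(b(s))+CL\upsilon s,\qquad s=s(t).
\]
If $\hat I(\beta^o)\geq I^*$, then monotonicity of $\hat I$ gives $\hat I(b(s))\leq\hat I(\beta^o)\leq\Pi^o$, and $CL\upsilon\leq\epsilon$ suffices. If $\hat I(\beta^o)<I^*$, then $\beta^*>\max\{\sigma,\beta^o\}$. Treating $b(s)\leq\sigma$ and $b(s)>\sigma$ separately, we obtain
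\[
I^*-\hat I(b(s))\geq\kappa s,\qquad\kappa:=\min\Big\{I^*,\ \frac{\eta\sigma(\beta^*-\beta^o)}{(\beta^*)^2}\Big\}>0.
\]
Then $CL\upsilon\leq\kappa$ gives $I(t)\leq I^*$. None of these conditions on $\upsilon$ depends on $t$ or on the trajectory. $\square$

\subsection{Optimality of the bound on the peak}

\begin{theorem}\label{thm:minimax}
Consider Case A or Case B, and let $(y^o,x^o)\in\Y\times\D$. Let $\mathfrak{T}$ be any class of protocols of that case that contains all Smith's protocols, for instance the class of~\cite{MCL} or of~\cite{CMLA}. Then
\begin{equation}\label{eq:minimax}
\inf_{G,H,q(0)}\ \sup_{\cT\in\mathfrak{T}}\ \sup_{t\geq0}I(t)=\max\{I^*,\Pi^o\},
\end{equation}
where the infimum is over the mechanisms that achieve (P1) from $(y^o,x^o)$ for every $\cT\in\mathfrak{T}$. The infimum is attained if $\Pi^o<I^*$.
\end{theorem}

\noindent{\bf Proof:} Theorem~\ref{thm:main} gives the upper bound, and also the last claim on taking $\epsilon=I^*-\Pi^o$. For the lower bound, (P1) forces $\sup_tI(t)\geq I^*$. Under any rewards, $\sum_i|\dot x_i|\leq2n\bar\cT$. So along Smith's protocols with $\bar\cT\to0$, we have $\cB\to\beta^o$ uniformly on bounded intervals. Then $I(t)$ converges, for each $t$, to its value along the frozen solution, and the double supremum is at least $\Pi^o$. $\square$

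\begin{example}\label{ex}
Take the data of \cite[Example~1]{MCL}: $\sigma=\gamma=0.1$, $\omega=0.005$, $\vbeta=(0.15,0.19)$, $c=(0.2,0)$ and $c^*=0.1$, so that $\beta^*=0.17$. The system starts at $x^o=e_1$ and $y^o=\hat y(0.15)$. The design in~\cite{MCL} certifies $I(t)\leq1.344\,I^*$. By \cite[Proposition~1]{MCL}, no tuning brings that certificate below $\hat I(0.19)\approx1.15\,I^*$. Here $\Pi^o=\hat I(0.15)<I^*$. Hence, for small $\upsilon$, both \eqref{eq:mech} and \eqref{eq:simple} guarantee $I(t)\leq I^*$ for all $t$ and all Nash stationary protocols.
\end{example}

When $\Pi^o>I^*$, the infimum in \eqref{eq:minimax} need not be attained, so $\epsilon$ cannot be removed from (P3). The following is proved in Appendix~\ref{app:examples}.

\begin{proposition}\label{prop:eps}
In Example~\ref{ex}, start instead at $x^o=(1/4,3/4)$ and $y^o=\hat y(0.18)$, so that $\Pi^o=I(0)>I^*$. Suppose that a mechanism, with a fixed $q(0)$, achieves (P1) from this state for all protocols satisfying (NS) and (PC). Then $\sup_tI(t)>\Pi^o$ for one of these protocols.
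\end{proposition}

\section{Conclusions}\label{sec:concl}

Nash stationarity suffices to solve the design problem of~\cite{MCL} from every state in which all strategies are used, and for $n\geq4$ this restriction on the state cannot be dropped. Adding either $\delta$-passivity or positive correlation removes it. In both cases the best peak that can be guaranteed is $\max\{I^*,\Pi^o\}$, and it can be approached with nonnegative rewards that obey the anytime budget (P4).

The optimality is in the worst case over protocols, and a planner who knows that the agents react quickly may do better. A narrow tube can also make convergence slow. No convergence rate holds uniformly over the protocols considered here, because they can be arbitrarily slow. We do not know whether Theorem~\ref{thm:main} holds for a mechanism on $\R^m$ whose state stays bounded.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

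Fix a protocol and an initial condition in $\Y\times\D\times\R^3$, and consider the maximal solution. Both $\lambda$ and $k$ are nondecreasing along it. Set
\[
\xi:=\theta-k,\qquad E:=|\xi(0)|+3.
\]

\noindent{\bf Proof structure:} {\bf Step 1} bounds $\xi$ and gives global existence. {\bf Step 2} bounds $\Phi$. {\bf Step 3} shows that the reference cannot stall. {\bf Step 4} deduces (P1)--(P4).

\subsection{Step 1: showing that $|\xi|\leq E$}

Use the time variable $\tau:=\int_0^ta\,dt$. On the idle intervals the payoff is $p^*$, so $\psi=0$ and \eqref{eq:theta} gives $d\theta/d\tau=1$. Hence $\theta$ never crosses an idle point downward, and it moves through idle intervals at unit speed. The gaps between idle intervals have length $1$, and an interval of length $l$ contains idle points of total measure at least $(l-1)/2$. Therefore
\begin{equation}\label{eq:incr}
-1\leq\theta(\tau_2)-\theta(\tau_1)\leq1+2(\tau_2-\tau_1),\qquad\tau_1\leq\tau_2.
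\end{equation}

By \eqref{eq:k}, $dk/d\tau\geq\theta-k$, so $k(\tau)\geq e^{-\tau}k(0)+\int_0^\tau e^{-v}\theta(\tau-v)\,dv$. Subtracting this from $\theta(\tau)$ and using \eqref{eq:incr}, we get
\[
\xi(\tau)\leq e^{-\tau}\big(\xi(0)+1+2\tau\big)+\int_0^\tau e^{-v}(1+2v)\,dv=e^{-\tau}\big(\xi(0)-2\big)+3\leq E.
\]
In the other direction, $k$ increases only while $k<\theta$. With \eqref{eq:incr}, this gives
\[
k(\tau)\leq\max\Big\{k(0),\ \max_{[0,\tau]}\theta\Big\}\leq\theta(\tau)+1+|\xi(0)|.
\]
Thus $|\xi|\leq E$.

We return to the time $t$. We now have $0\leq\dot\lambda\leq1$ and $0\leq\dot k\leq E(1+|k|)$, as well as $\dot I\geq-\sigma I$ and $\dot x_i\geq-n\bar\cT x_i$. On bounded time intervals, $(y,x,\lambda,k)$ therefore stays in a compact subset of $\Y\times\D\times\R^2$, and $w=k+\xi-K\Phi$ is bounded. So the solution exists on $[0,\infty)$.

\subsection{Step 2: showing that $\Phi$ is bounded}

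By \eqref{eq:theta}, $\psi=(\dot\xi+\dot k-a)/K$. Integration by parts gives
\begin{equation}\label{eq:identity}
\int_{t_1}^{t_2}\psi\,dt=\Big[\frac\xi K+\arctan k\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}\xi\,\frac{d}{dt}\Big(\frac1K\Big)dt-\int_{t_1}^{t_2}\frac aK\,dt.
\end{equation}
Since $k$ is monotone, $1/K$ has total variation at most $2$. The right-hand side of \eqref{eq:identity} is thus at most $4E+\pi$.

While $\Phi\geq1$, \eqref{eq:lam} gives $\dot\lambda=0$, and so $\dot\Phi=\psi$. Suppose that $\Phi(t)>1$. Integrate from the last earlier time at which $\Phi\leq1$, or from $0$ if there is none. We obtain
\begin{equation}\label{eq:Phibound}
\Phi(t)\leq\max\{1,\Phi(0)\}+4E+\pi,\qquad t\geq0.
\end{equation}

\subsection{Step 3: showing that $\lambda(t)\to\infty$}

Suppose that $\lambda$ has a finite limit. Then $s$ is bounded away from $0$ and converges to some $s_\infty>0$.

The state $x$ stays in a compact subset of $\D$. This is clear in Case B. In Case A, $z_i\geq sx_i^o$ is bounded away from $0$ and $(x_i-z_i)^2/x_i$ is bounded by \eqref{eq:Phibound}, so $x_i$ is bounded away from $0$. Consequently $\partial\Phi/\partial\lambda$ is bounded, and the last term in
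\[
\dot\Phi=\psi+\frac{\partial\Phi}{\partial\lambda}\dot\lambda
\]
is absolutely integrable. As $\Phi\geq0$, the integrals $\int_0^t\psi$ are bounded below, and \eqref{eq:identity} gives
\begin{equation}\label{eq:finite}
\int_0^\infty\frac aK\,dt<\infty.
\end{equation}
Because $a/K\geq1/(1+|k|)$ and $k$ is monotone, it follows that $k\to\infty$. Every term on the right of \eqref{eq:identity} now converges as $t_2\to\infty$. Hence $\Phi(t)$ has a limit $\Phi_\infty$.

\underline{Suppose that $\Phi_\infty=0$.} Then $x\to z(s_\infty)$ by \eqref{eq:coercive}, and $y\to\hat y(b(s_\infty))$ by Lemma~\ref{lem:sirs}(a). So \eqref{eq:lam} gives $\dot\lambda\to1$, which contradicts the boundedness of $\lambda$.

\underline{Suppose that $\Phi_\infty>0$.} Then $(x,\lambda)$ eventually stays in a compact set $\mathbb{K}\subset\D\times\R$ on which $\Phi>0$. On $\mathbb{K}\times[0,1]^n$ define
\[
f(x,\lambda,u):=\frac{\partial\Phi}{\partial x}(x,\lambda)\,\cV\big(x,p^*+\rho(\lambda)u\big),
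\]
so that $\psi=f(x,\lambda,P(\theta))$. At a point of $\mathbb{K}$, let $d:=-(\partial\Phi/\partial x)'$. Convexity gives $d'(z-x)\geq\Phi>0$, so $x\notin\sM(d)$. By Lemma~\ref{lem:resp}, $\min_uf(x,\lambda,u)<0$. This minimum is continuous in $(x,\lambda)$, so it is at most $-2m$ on $\mathbb{K}$ for some $m>0$.

The function $f$ is uniformly continuous, and $\dot x$ and $\dot\lambda$ are bounded. Hence there is $\Delta>0$ such that every large $t_0$ admits $u_0\in[0,1]^n$ with
\[
f(x(t),\lambda(t),u)\leq-m\qquad\text{for }t\in[t_0,t_0+\Delta],\ u\in[0,1]^n,\ \|u-u_0\|\leq\Delta.
\]
Let $\ell$ correspond to $\Delta$ in (C2). Choose $\theta^\sharp\in(\theta(t_0),\theta(t_0)+\ell)$ with $\|P(\theta^\sharp)-u_0\|\leq\Delta$. At any time in $[t_0,t_0+\Delta]$ at which $\theta=\theta^\sharp$, we would have
\[
\dot\theta\leq a-mK<0,
\]
where the last inequality holds for large $t_0$ because $k\to\infty$. So $\theta$ cannot reach $\theta^\sharp$ from below during this interval, and $\theta<\theta(t_0)+\ell$ on $[t_0,t_0+\Delta]$.

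Neither $\Delta$ nor $\ell$ depends on $t_0$. Thus $\theta$, and with it $k\leq\theta+E$, grows at most linearly in $t$. Then $\int_0^\infty(1+|k|)^{-1}dt=\infty$, which contradicts \eqref{eq:finite}. We conclude that $\lambda\to\infty$.

\subsection{Step 4: deducing (P1)--(P4)}

By Step 3, $s\to0$ and $\rho\to0$. By \eqref{eq:coercive} and \eqref{eq:Phibound}, $x\to x^*$, and Lemma~\ref{lem:sirs}(a) gives $y\to y^*$. By \eqref{eq:r}, $0\leq\tc\leq r\leq\tc+\rho\one$, which gives (P2). This proves (a).

If $x(0)=x^o$ and $q(0)=0$, then $s(0)=1$, $\Phi(0)=0$ and $\xi(0)=0$. So $E=3$, and \eqref{eq:Phibound} gives $\Phi\leq13+\pi<25$. By \eqref{eq:coercive} and \eqref{eq:r}, hypothesis (i) of Lemma~\ref{lem:tube} holds. Hypothesis (ii) follows from \eqref{eq:lam}. The lemma gives (b). $\square$

\section{Proof of Theorem~\ref{thm:simple}}\label{app:simple}

Since $|q|$ is nonincreasing, solutions exist for all $t\geq0$. Moreover, $s$ is Lipschitz in $t$ and decreases to a limit $s_\infty$. Let $z_\infty:=z(s_\infty)$. The payoff $p$ differs from $z-x$ by a multiple of $\one$, so almost everywhere
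\begin{equation}\label{eq:pc}
\frac{d}{dt}\,\tfrac12\|x-z\|^2=-p'\cV(x,p)-(x-z)'\dot z.
\end{equation}
The last term is absolutely integrable, and $p'\cV\geq0$ by (PC). Hence $p'\cV$ is integrable. It is also Lipschitz in $t$, so it tends to $0$.

By (PC) and (NS), every accumulation point $\bar x$ of $x$ lies in $\sM(z_\infty-\bar x)$. Comparing $\bar x$ with $z_\infty$ gives $\|z_\infty-\bar x\|^2\leq0$. So $x\to z_\infty$, and $y\to\hat y(b(s_\infty))$ by Lemma~\ref{lem:sirs}(a). Then $|\dot q|\to\upsilon s_\infty$, which forces $s_\infty=0$. This proves convergence to $(y^*,x^*,0)$. Since $\tc\leq r\leq\tc+2\|x-z\|\one$, it also proves (P2).

While $\|x-z\|>\upsilon s$, the reference is at rest, and \eqref{eq:pc} shows that $\|x-z\|$ does not increase. Therefore
\[
\|x(t)-z(s(t))\|\leq\max\big\{\|x(0)-z(s(0))\|,\ \upsilon s(t)\big\}.
\]
Together with the monotonicity of $|q|$ and Lemma~\ref{lem:sirs}(b) for $b=\beta^*$, this gives Lyapunov stability. For the solution from $(y^o,x^o,1)$, the inequality $\dot q\geq-\upsilon q$ gives $s=q\in(0,1]$, and the last display gives $\|x-z\|\leq\upsilon s$. So Lemma~\ref{lem:tube} applies. $\square$

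\section{Proofs of Propositions~\ref{prop:boundary} and~\ref{prop:eps}}\label{app:examples}

\subsection{Proof of Proposition~\ref{prop:boundary}}

Let $\cV^S$ be the vector field of Smith's protocol with $\nu=\bar\cT=1$. Define
\[
g:=\|\cV^S(x,p)\|_1,\qquad x_+:=\sum_{i\geq4}x_i,\qquad W(x):=(x_2-x_3,\ x_3-x_1,\ x_1-x_2,\ 0,\dots,0)'.
\]
Then $\|W\|_1\leq2$, and on $\mathbb{O}$ the field $W$ is nonzero and tangent to $\mathbb{O}$. Choose a Lipschitz $\chi:\X\to[0,1]$ that equals $1$ exactly on $\mathbb{O}$ and vanishes where $x_1x_2x_3=0$. Put $m:=\chi(x)[g-16x_+]_+\in[0,g]$ and
\[
\cV:=(1-m/g)\,\cV^S+mW+\min\{m,g-m\}(e_4-e_1),
\]
with $\cV:=0$ where $g=0$.

\underline{$\cV$ comes from a protocol.} The map $(v,m)\mapsto mv/\|v\|_1$, extended by $0$ at the origin, is Lipschitz on $\{0\leq m\leq\|v\|_1\}$. So $\cV$ is bounded and Lipschitz. Also $\one'\cV=0$, and $\cV_i\geq0$ when $x_i=0$. By Lipschitz continuity, $\cV_i\geq-\Lambda x_i$ for some constant $\Lambda$. Then $\cT_{ji}:=\cV_i+\Lambda x_i$ is a protocol, and substitution in (EDM) returns $\cV$.

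\underline{(NS) holds.} Since $\cV^S$ satisfies (NS), it suffices to show that $g>0$ implies $\cV\neq0$. If $m<g/5$, then $\|\cV-\cV^S\|_1\leq5m<g$. If $g/5\leq m<g$, then $x_+<g/16$ and $\min\{m,g-m\}\geq(g-m)/5$. As $\sum_{i\geq4}\cV^S_i\geq-3x_+$, we obtain
\[
\sum_{i\geq4}\cV_i\geq(g-m)\Big(\frac15-\frac3{16}\Big)>0.
\]
If $m=g$, then $x\in\mathbb{O}$ and $\cV=gW\neq0$.

Finally, on $\mathbb{O}$ we have $\cV=gW$ for every $p$. This field is tangent to $\mathbb{O}$, so by uniqueness of solutions $\mathbb{O}$ is invariant under every continuous reward signal. $\square$

\subsection{Proof of Proposition~\ref{prop:eps}}

We show that a small step in $\cB$, in either direction, pushes $I$ above $I^o:=I(0)$. We then construct a protocol that takes such a step and almost stops.

Let $\varphi(t)$ be the response of $I-I^o$ to a unit step in $\cB$, for (EPGa) linearized at $(y^o,\beta^o)$. With $a_0:=\beta^oI^o=0.08/21$, it is determined by
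\[
\dot\varphi=-a_0(\varphi+\varphi_R)+I^o\sigma/\beta^o,\qquad\dot\varphi_R=\gamma\varphi-\omega\varphi_R,\qquad\varphi(0)=\varphi_R(0)=0.
\]
Solving gives $\varphi(t)=\varphi_\infty\big(1-e^{-a_1t}(\cos a_2t-a_3\sin a_2t)\big)$, where $\varphi_\infty>0$ and
\[
a_1=\frac{a_0+\omega}2\approx0.004405,\quad a_2=\sqrt{a_0(\omega+\gamma)-a_1^2}\approx0.01951,\quad a_3=\frac{0.08-a_1}{a_2}\approx3.875.
\]
Let $T:=3\pi/(2a_2)$. Then $\varphi(T/3)>0$, while $\varphi(T)=\varphi_\infty(1-a_3e^{-a_1T})\approx-0.34\,\varphi_\infty<0$.

Run the mechanism with a Smith's protocol. By (P1), the continuously differentiable function $\cB$ is not constant. Let $t_0$ be the largest time such that $\cB=\beta^o$ on $[0,t_0]$. By Sard's theorem, there are arbitrarily small $h>0$ for which $\beta^o\pm h$ are both regular values of $\cB$. For such $h$, let $t_h$ be the first time at which $|\cB-\beta^o|=h$. As $h\to0$ we have $t_h\to t_0$, and so
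\[
\|y(t_h)-y^o\|=O\big(h(t_h-t_0)\big)=o(h).
\]
Write $\cB(t_h)=\beta^o+\varsigma h$ with $\varsigma=\pm1$, and let $X(x):=\varsigma(\vbeta'x-\beta^o)-h$. Along the solution, $X<0$ before $t_h$, while $X=0$ and $\dot X>0$ at $t_h$. Hence there is $h_1\in(0,h^2)$ such that, on $[0,t_h]$, $X\geq-h_1$ implies $\dot X>0$.

One of the two switching rates raises $X$ and the other lowers it. For $\zeta\in(0,1)$, multiply them, respectively, by
\[
\max\big\{\zeta,\min\{1,1-X/h_1\}\big\}\qquad\text{and}\qquad\max\big\{\zeta,\min\{1,-X/h_1\}\big\}.
\]
These factors are positive and Lipschitz, so the new protocol satisfies (NS) and (PC). Along the original solution on $[0,t_h]$, the first factor equals $1$. The second differs from $1$ only when $\dot X>0$, and then the Smith rate that it multiplies is zero. So the closed-loop solution is unchanged up to time $t_h$.

After $t_h$, whatever the rewards, $\dot X\leq\zeta\bar\cT\beta_{\max}$ when $X\geq h_1$, and $\dot X\geq-\zeta\bar\cT\beta_{\max}$ when $X\leq0$. For small $\zeta$, we thus have $|\cB-\beta^o-\varsigma h|\leq2h^2$ on $[t_h,t_h+T]$. Linearization and Gronwall's inequality give
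\[
I(t_h+t)=I^o+\varsigma h\,\varphi(t)+o(h),\qquad\text{uniformly in }t\in[0,T].
\]
Since $\varphi$ takes both signs on $[0,T]$, we get $\sup_tI(t)>I^o=\Pi^o$ for small $h$. $\square$

\end{document}
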